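\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cj}{\mathcal J}
\newcommand{\ca}{\mathcal A}
\newcommand{\ct}{\mathcal T}
\newcommand{\cn}{\mathcal N}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\dpr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Sn}{sn}
\DeclareMathOperator{\Cn}{cn}
\DeclareMathOperator{\Dn}{dn}

\begin{document}

\title[Periodic waves of the Benney system]{Nonlinear stability and instability of the periodic waves of the Benney system}
\author{Claude}
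\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the periodic traveling waves of the Benney system whose modulus has one maximum per period. For every speed $c>0$ and every $\beta<1/c$, we prove that all of them are orbitally stable in the energy space. This includes the dnoidal waves, for which only spectral stability had been proved in the full range. It also includes the cnoidal waves and the waves with non-trivial phase, so no arithmetic condition on the speed remains.

The condition $c>0$ is sharp: for every $c<0$ and every $\beta<1/c$, all waves of large mass are spectrally and nonlinearly unstable. For the snoidal waves of positive speed we find an explicit threshold between stability and instability. Our results extend, and in part correct, two theorems of Hakkaev, Stanislavova and Stefanov. The stability proof identifies the Floquet exponent and the mass of a wave with the mean and the variance of a discrete Gaussian distribution.
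\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the system
\begin{equation}\label{ben}
\left\{\begin{array}{l}
iu_t+u_{xx}=uv+\beta|u|^2u,\\
v_t=(|u|^2)_x,
\end{array}\right.\qquad x\in\R/2\pi\Z,
\end{equation}
proposed by Benney \cite{B} for the resonance between a complex short wave $u$ and a real long wave $v$. Here $\beta\in\R$. Fixing the period is no restriction: the substitution $(u,v)\mapsto(\ell^{3/2}u,\ell^2v)(\ell^2t,\ell x)$ divides the period and $\beta$ by $\ell$, and multiplies speeds by $\ell$.

Angulo, Corcho and Hakkaev \cite{ACH} proved that \eqref{ben} is locally well-posed in $H^1\times L^2$ and in $H^2\times H^1$, for a time that depends only on the norm of the data. The flow conserves $\int v$ and
$$
\mathcal M=\int|u|^2,\qquad
\mathcal E=\int |u_x|^2+v|u|^2+\frac\beta2|u|^4,\qquad
\mathcal P=\int v^2+2\Im(u\bar u_x).
$$
They also showed that the dnoidal waves of speed $c>0$ are orbitally stable if $\beta\le0$, or if $0<\beta<1/c$ and $8\beta\sigma\le 3c(1-\beta c)^2$, with $\sigma$ as in \eqref{ode} below. Hakkaev, Stanislavova and Stefanov \cite{HSS} then applied instability index theory. Their Theorem 1 asserts spectral stability of the dnoidal waves for all $c\ne0$, $\beta<1/c$, and they point out that such statements generically yield orbital stability. Their Theorem 2 asserts spectral instability of the snoidal waves for all $c\neq0$, $\beta>1/c$. Both papers consider real profiles, which forces the speed to be quantized. Subharmonic perturbations were explored numerically in \cite{SML}.

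The profiles solve the stationary cubic NLS, on which there is a large literature. Gustafson, Le Coz and Tsai \cite{GLT} characterized the dnoidal and cnoidal profiles as energy minimizers at fixed mass. For complex profiles, Gallay and Haragus \cite{GH} proved orbital stability under the NLS flow. In the focusing case they assume a non-degeneracy condition, which they check numerically. Deconinck and Upsal \cite{DU} treat the focusing case through the integrability of NLS, a tool we do not have for \eqref{ben} with general $\beta$. Related minimization problems for complex profiles appear in \cite{KSU,DELL,KLT}. In particular, the number $m_*$ below is the symmetry breaking threshold known from \cite{KSU,DELL}.

The natural question is whether, for $\beta<1/c$, \emph{every} traveling wave is \emph{nonlinearly} stable under perturbations with the period of its modulus. We show that the answer is yes if $c>0$ and no if $c<0$, whatever the value of $\beta$.

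\subsection{Periodic traveling waves}
Let $c\neq0$ and $\beta\ne1/c$, and put
$$
\epsilon=\operatorname{sgn}\Big(\frac1c-\beta\Big),\qquad \mu=\frac{2\epsilon}{1-c\beta},\qquad a=-\frac c2 .
$$
Note that $\mu$ has the sign of $c$. Integrating the second equation of \eqref{ben}, one finds that every solution which travels with speed $c$, up to a uniform rotation of the phase, is of the form
\begin{equation}\label{wave}
u_*=\sqrt{c\mu}\,e^{i\omega t}e^{i\frac c2(x-ct)}f(x-ct),\qquad v_*=\gamma-\mu|f(x-ct)|^2 .
\end{equation}
Here $\omega,\gamma\in\R$ and, with $\sigma=\omega-c^2/4+\gamma$, the complex profile $f$ solves
\begin{equation}\label{ode}
f''-\sigma f+2\epsilon|f|^2f=0 .
\end{equation}
Periodicity of $u_*$ means that $f\in H^1_a$, where
$$H^k_a=\{w\in H^k_{loc}(\R):w(x+2\pi)=e^{2\pi ia}w(x)\}.$$
We write $\rho=|f|^2$ and $m=\frac1{2\pi}\int_0^{2\pi}\rho$, so that $\mathcal M(u_*)=2\pi c\mu m$. The wave and its profile are called \emph{fundamental} if $\rho$ is non-constant with least period $2\pi$.

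\begin{proposition}\label{prop:ex}
Let $\epsilon=1$ and $m_*=\frac14-\dist(a,\Z)^2$. A fundamental profile with a given $m$ (and some $\sigma$) exists if and only if $m>m_*$. It is unique up to translation and a constant phase. Up to the same symmetries, it is the only minimizer of $\int|w'|^2-|w|^4$ over $\{w\in H^1_a:\int|w|^2=2\pi m\}$.
\end{proposition}

Let $K=K(\ka)$ and $E=E(\ka)$ be the complete elliptic integrals, and let $\alpha=K/\pi$. If $c$ is an even integer, these profiles are the dnoidal ones, $\alpha\Dn(\alpha x,\ka)$ with $0<\ka<1$, considered in \cite{ACH,HSS}. If $c$ is an odd integer, they are $\alpha\ka\Cn(\alpha x,\ka)$. For all other speeds they have a non-trivial phase.

\subsection{Linearized equations}
We write a general solution as
$$
u=\sqrt{c\mu}\,e^{i\omega t}e^{i\frac c2(x-ct)}w(t,x-ct),\qquad v=\gamma+(W-\mu|w|^2)(t,x-ct).
$$
Then \eqref{ben} becomes
\begin{equation}\label{red}
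iw_t+w_{xx}-\sigma w+2\epsilon|w|^2w=Ww,\qquad (W-\mu|w|^2)_t=cW_x
\end{equation}
on $X=H^1_a\times L^2$, and the wave becomes the equilibrium $(f,0)$. The change of variables is bi-Lipschitz on bounded sets, uniformly in $t$. We shall use that the rescaling
\begin{equation}\label{scale}
(w,W)(t,x)=(\alpha\tilde w,\alpha^2\tilde W)(\alpha^2t,\alpha x)
\end{equation}
preserves the form of \eqref{red}, with $(\sigma,c,\mu)$ replaced by $(\sigma/\alpha^2,c/\alpha,\mu)$.

We identify $\mathbb C$ with $\R^2$. Thus $f\cdot U=\Re(\bar fU)$, and $\cj(P,Q)=(Q,-P)$ is multiplication by $-i$. The $L^2$ product and norm over a period are $\dpr\cdot\cdot$ and $\|\cdot\|$. Define
$$
AU=-U''+(\sigma-2\epsilon\rho)U-4\epsilon(f\cdot U)f,\qquad
H(U,W)=\dpr{AU}{U}+\frac1{2\mu}\|W\|^2 .
$$
The operator $A$ is self-adjoint with domain $H^2_a$, and it vanishes on $\cn=\operatorname{span}\{\cj f,f'\}$. Linearizing \eqref{red} at $(f,0)$ leads to the eigenvalue problem
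\begin{equation}\label{ev}
AU+\la\cj U+Wf=0,\qquad \la W-cW'=2\mu\la\, f\cdot U .
\end{equation}
In \eqref{ev} the real spaces are complexified, $f\cdot U$ is extended linearly, and $\dpr\cdot\cdot$ is Hermitian. For real $f$ this is the eigenvalue problem of \cite{HSS}, in different variables. If $\Re\la>0$, a solution of \eqref{ev} satisfies
\begin{equation}\label{ids}
W=2\mu S_\la(f\cdot U),\qquad \dpr Uf=0,\qquad H(U,W)=0,
\end{equation}
where $S_\la=\la(\la-c\p_x)^{-1}$. For the second identity, pair the first equation of \eqref{ev} with $\cj f$. For the third, pair it with $\la U$, use the second equation and take real parts.

\begin{definition}
The wave is spectrally unstable if \eqref{ev} has a non-zero solution in $H^2_a\times H^1$ with $\Re\la>0$, and spectrally stable otherwise. Let
$$
d(u,v)=\inf_{\theta,\xi\in\R}\big\|(u,v)-(e^{i\theta}u_*,v_*)(0,\cdot+\xi)\big\|_{H^1\times L^2}.
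$$
The wave is orbitally stable if $\sup_td(u(t),v(t))\to0$ as $d(u(0),v(0))\to0$, and orbitally unstable otherwise.
\end{definition}

\subsection{Main results}
\begin{theorem}[Stability for positive speeds]\label{th1}
Let $c>0$ and $\beta<1/c$. Every fundamental wave of speed $c$ is orbitally and spectrally stable. More precisely, there are $C,\delta_0>0$, depending on the wave, such that every solution with $d(u(0),v(0))<\delta_0$ is global and satisfies
\begin{equation}\label{lip}
\sup_{t\in\R}d(u(t),v(t))\le C\,d(u(0),v(0)).
\end{equation}
Moreover, up to translation and phase, the wave is the unique global minimizer of $\mathcal E+\frac c2\mathcal P$ among all pairs with the same $\mathcal M$ and $\int v$.
\end{theorem}

In parts (ii) and (iii) of the next theorem, $c$ and $f$ are fixed while $\beta$ varies. This is possible because \eqref{ode} does not involve $\beta$.

\begin{theorem}[Negative speeds]\label{th2}
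Let $c<0$.
\begin{enumerate}
\item[(i)] For every $\beta<1/c$ there is $m_0$ such that all fundamental waves of speed $c$ with $m>m_0$ are spectrally and orbitally unstable.
\item[(ii)] Let $f$ be a fundamental profile with $\epsilon=1$ and no zeros, for instance any dnoidal profile. The wave is spectrally and orbitally unstable for all $\beta<1/c$ close enough to $1/c$.
\item[(iii)] Let $c$ be an even integer. For all but countably many $\ka\in(0,1)$, the dnoidal wave of modulus $\ka$ is spectrally stable for all sufficiently negative $\beta$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remark.} By (i) or (ii), \cite[Theorem 1]{HSS} does not hold for $c<0$. The Morse index computation in \cite[Proposition 4]{HSS} completes a square that contains $\sqrt c$. For $c<0$ the Morse index of $H$ is infinite.

\medskip
For $\beta>1/c$ and an odd integer $c$, the snoidal profile $f=\alpha\ka\Sn(\alpha x,\ka)$, $\alpha=K/\pi$, is fundamental. Put
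\begin{gather*}
I_2=2(K-E),\qquad I_4=\tfrac23\big[(2+\ka^2)K-2(1+\ka^2)E\big],\\
d_1=\frac{\ka^2K^2-(K-E)^2}{2[(1+\ka^2)E-(1-\ka^2)K]},\qquad
d_2=-\frac{\ka^2K^2-(K-E)^2}{2(K-E)},\\
\Delta(\mu)=(4d_1I_4-I_2^2)\mu^2+8d_1\Big(I_4-\frac{I_2^2}{2K}\Big)\mu+16d_1d_2\frac{\pi^2c^2}{K^2}.
\end{gather*}
We shall see that $\Delta$ has one root of each sign. Let $\mu_*$ be the root with the sign of $c$, and let $\beta_*=\frac1c+\frac{2}{c\mu_*}$.

\begin{theorem}[The threshold for the snoidal waves]\label{th3}
Let $c$ be an odd integer and $0<\ka<1$.
\begin{enumerate}
\item[(i)] If $1/c<\beta<\beta_*$, the snoidal wave has a positive eigenvalue and is orbitally unstable.
\item[(ii)] If $c>0$ and $\beta>\beta_*$, it is spectrally and orbitally stable, and \eqref{lip} holds.
\item[(iii)] If $c>0$ and $\beta$ is large enough, it is spectrally stable even under $4\pi$-periodic perturbations.
\end{enumerate}
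\end{theorem}

\noindent{\bf Remark.} The perturbations in \cite[Theorem 2]{HSS} have the period of $f$, which is $4\pi$ here. Part (i) makes explicit the instability found there for $\beta$ near $1/c$. Part (iii) shows that this instability does not continue to all $\beta>1/c$, contrary to what is stated there.

\medskip
Some questions remain open. For $c<0$ we do not classify every individual wave, and we make no nonlinear claim in Theorem \ref{th2}(iii) or Theorem \ref{th3}(iii). The borderline values $\beta=1/c$ and $\beta=\beta_*$ are not treated.

Section \ref{sec2} contains general criteria for stability and instability, the parametrization of the profiles, and the positivity of $A$. The theorems are proved in Section \ref{sec3}.

\section{Preliminaries}\label{sec2}
\subsection{Criteria for stability and instability}
In this subsection $f$ is any profile with non-constant modulus. Completing squares, as is customary for such systems (see \cite{AMP,HSS}), we get
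\begin{equation}\label{sq}
\mathcal E+\frac c2\mathcal P+\frac{c^2}4\mathcal M=c\mu\int|w_x|^2-\epsilon|w|^4+\frac1{2\mu}(W+\gamma)^2 .
\end{equation}
Therefore \eqref{red} conserves
\begin{gather*}
\Lambda=\int|w_x|^2+\sigma|w|^2-\epsilon|w|^4+\frac{W^2}{2\mu},\qquad C_1=\int|w|^2,\qquad C_2=\int W,\\
C_3=\int(W-\mu|w|^2)^2-2c\mu\,\Im(\bar ww_x).
\end{gather*}
Let $C_j'$ denote the differential of $C_j$ at $(f,0)$. The first lemma is a version of the energy method of \cite{GSS}.

\begin{lemma}\label{lem:st}
Let $c>0$. Suppose that on $\bigcap_j\ker C_j'$ the form $H$ is non-negative and vanishes only on $\cn\times\{0\}$. Then \eqref{lip} holds for small $d(u(0),v(0))$.
\end{lemma}
\begin{proof}
For large $R$, the form $H_R=H+R\sum_j(C_j')^2$ is coercive on the orthogonal complement of $\cn\times\{0\}$ in $X$. Otherwise there are unit vectors $Z_n$ in this complement with $H_n(Z_n)\le1/n$. Since $\mu>0$, $H$ is the square of an equivalent norm plus a weakly continuous form. A weak limit $Z$ of $Z_n$ thus satisfies $C_j'Z=0$ and $H(Z)\le0$, so $Z=0$. But then $\liminf H(Z_n)>0$, a contradiction.

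The functional $\Lambda_R=\Lambda-\Lambda(f,0)+R\sum_j(C_j-C_j(f,0))^2$ is conserved, and it is invariant under translations and phase rotations. Also $\Lambda_R((f,0)+Z)=H_R(Z)+O(\|Z\|_X^3)$. If $(f,0)$ is a point of the orbit nearest to $(f,0)+Z$, then $Z\perp\cn\times\{0\}$ in $X$. Hence, near the orbit, $\Lambda_R$ is comparable to the squared distance to it. Conservation of $\Lambda_R$ and continuity in time give \eqref{lip} and global existence.
\end{proof}

The next proof combines a normal form, in the spirit of \cite{Sh}, with Grenier's approximate solutions \cite{Gr}.

\begin{lemma}\label{lem:in}
For either sign of $c$, spectral instability implies orbital instability.
\end{lemma}
\begin{proof}
Let $U=w-f$, $V=W-\mu(|w|^2-\rho)$ and $X_2=H^2_a\times H^1$. Then \eqref{red} reads
$$
iU_t+U_{xx}=wV+N_1(U),\qquad V_t-cV_x=N_2(U),
$$
where $N_1:H^2_a\to H^2_a$ and $N_2:H^2_a\to H^1$ are polynomial maps that vanish at $0$. Only the term $wV$ loses a derivative. Put $\Gamma=(1-\p_x^2)^{-1}$ and $\tilde U=U+\Gamma(wV)$. The map $(U,V)\mapsto Z=(\tilde U,V)$ is a smooth diffeomorphism near $0\in X_2$, because its differential at $0$ is triangular with identity diagonal. We have
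$$
i\tilde U_t+\tilde U_{xx}=N_1(U)+\Gamma(wV+iU_tV+iwV_t).
$$
The equations express $U_t$ and $V_t$ as polynomial maps $X_2\to L^2$, so the right side is a smooth map into $H^2_a$. Small solutions in $X_2$ therefore satisfy
$$
Z_t=\ca Z+\mathcal G(Z).
$$
Here $\mathcal G$ is smooth near $0\in X_2$, $\mathcal G(Z)=O(\|Z\|_{X_2}^2)$, and $\ca$ is a bounded perturbation of the skew-adjoint operator $\diag(i\p_x^2,c\p_x)$. So $\ca$ has compact resolvent, and $\|e^{t\ca}\|\le e^{Lt}$ for some $L$ and all $t\geq0$. Solutions of \eqref{ev} are smooth, hence give eigenvectors of $\ca$.

Choose an eigenvalue $\la$ with $2\Re\la>\sup\Re\operatorname{spec}\ca>0$. Take an eigenvector $Z_{10}$ with $\Re Z_{10}\ne0$, and put $Z_{01}=\overline{Z_{10}}$. Fix $n\geq1$ with $(n+1)\Re\la>L+1$. For small $\vartheta>0$ and $t\le0$, set
$$
\xi(t)=\vartheta e^{\la t},\qquad Z^{ap}(t)=\sum_{1\le j+k\le n}\xi^j\bar\xi^kZ_{jk}.
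$$
For $j+k\ge2$ the operator $j\la+k\bar\la-\ca$ is invertible. Matching Taylor coefficients therefore determines $Z_{jk}=\overline{Z_{kj}}$ recursively, so that $Z^{ap}$ solves the equation up to $O(|\xi|^{n+1})$ in $X_2$.

Let $Z$ be the solution with $Z(-t_0)=Z^{ap}(-t_0)$. As long as it stays in a ball on which $\mathcal G$ is $1$-Lipschitz, Gronwall's inequality gives
$$
\|Z(t)-Z^{ap}(t)\|_{X_2}\le C\int_{-t_0}^te^{(L+1)(t-s)}|\xi(s)|^{n+1}ds\le C'|\xi(t)|^{n+1}.
$$
For small $\vartheta$ the solution thus reaches $t=0$, and $Z(0)=2\vartheta\Re Z_{10}+O(\vartheta^2)$ uniformly in $t_0$.

The orbit is a compact smooth surface of equilibria, so its tangent plane lies in $\ker\ca$. On the other hand $\Re Z_{10}\notin\ker\ca$, since $\ca$ is injective on the span of $Z_{10}$ and $Z_{01}$. For a fixed small $\vartheta$, the distance $d$ at time $0$ is therefore bounded below independently of $t_0$. Since $Z(-t_0)\to0$ as $t_0\to\infty$, the wave is orbitally unstable.
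\end{proof}

We also need the operator form of Hurwitz's theorem.

\begin{lemma}\label{lem:hur}
Let $\mathcal F_j$ and $\mathcal F$ be analytic families of Fredholm operators of index zero, defined near a closed disc, with $\mathcal F_j\to\mathcal F$ in norm uniformly on the disc. Suppose that $\mathcal F$ is invertible on the boundary, but not at the center. Then, for large $j$, $\mathcal F_j$ has a non-trivial kernel at some point of the disc.
\end{lemma}
\begin{proof}
For large $j$ the inverses $\mathcal F_j^{-1}$ are uniformly bounded on the boundary. If infinitely many of them existed on the whole disc, the maximum principle would bound them at the center. Then $\mathcal F$ would be injective there.
\end{proof}

\subsection{Parametrization of the profiles}
For the rest of this section $\epsilon=1$. For a solution of \eqref{ode}, the quantities $J=\Im(\bar ff')$ and $h=|f'|^2-\sigma\rho+\rho^2$ are constant, and
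\begin{equation}\label{cub}
\rho'^2=4(-\rho^3+\sigma\rho^2+h\rho-J^2),\qquad \rho''=2(-3\rho^2+2\sigma\rho+h).
\end{equation}
If $\rho$ is periodic and non-constant, then $\rho_2=\min\rho$ and $\rho_3=\max\rho$ are simple roots of the cubic. The third root satisfies $\rho_1<\rho_2$. Since $\rho_1\rho_2\rho_3=-J^2$, we have $\rho_1\le0\le\rho_2$.

For $(y,\tau)\in\R\times(0,\infty)$, let $\wp,\zeta,\sigma_W$ be the Weierstrass functions with periods $2\pi$ and $2i\tau$; see \cite[Chapters 20, 21]{WW}. Put
$$e_1=\wp(\pi)>e_2=\wp(\pi+i\tau)>e_3=\wp(i\tau),\qquad \eta=\zeta(\pi),\qquad z=\pi+iy.$$
As $y$ varies, $\wp(z)$ runs through $[e_2,e_1]$, and $\wp'(z)$ is purely imaginary. Let $f_{y,\tau}$ be the solution of \eqref{ode} with
$$
\sigma=3\wp(z),\qquad f(0)=\sqrt{\wp(z)-e_3},\qquad f'(0)=\frac{\wp'(z)}{2f(0)} .
$$
It is smooth in $(x,y,\tau)$, and $2iJ=\wp'(z)$. These solutions are classical. What matters for us is their relation with the function
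$$
F(y,\tau)=\log\sum_{k\in\Z+\frac12}e^{yk-\tau k^2}.
$$

\begin{lemma}\label{lem:par}
Every solution of \eqref{ode} whose modulus has least period $2\pi$ equals some $f_{y,\tau}$, up to translation and phase. Moreover,
\begin{equation}\label{gauss}
f_{y,\tau}(x+2\pi)=e^{2\pi iF_y}f_{y,\tau}(x),\qquad \frac1{2\pi}\int_0^{2\pi}|f_{y,\tau}|^2=F_{yy}.
\end{equation}
The map $(y,\tau)\mapsto(F_y,F_{yy})$ is injective, its differential is everywhere invertible, and $F_{yy}+F_y^2>\frac14$.
\end{lemma}
\begin{proof}
The function $\wp(z)-\wp(x+i\tau)$ satisfies \eqref{cub} with the same $\sigma$ and $J$ as $|f_{y,\tau}|^2$. At $x=0$ both have the same positive value and zero derivative. So they have the same $h$, and
$$
|f_{y,\tau}(x)|^2=\wp(z)-\wp(x+i\tau).
$$
Conversely, let $f$ be as in the statement, normalized by $f(0)=\sqrt{\rho_3}$. The numbers $e_j=\sigma/3-\rho_j$ are real, distinct and have sum zero, so they determine a rectangular lattice. If $i\tau$ is its imaginary half-period, \eqref{cub} gives $\rho=\sigma/3-\wp(x+i\tau)$. Hence the real period is $2\pi$. Since $\rho_1\le0\le\rho_2$, we have $\sigma/3=\wp(\pi+iy)$ for some real $y$. Then $\wp'(z)^2=-4J^2$, and we choose the sign of $y$ so that $\wp'(z)=2iJ$. Thus $f=f_{y,\tau}$.

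Put $s=x+i\tau$. Where $\rho\neq0$, the addition formula for $\zeta$ gives
$$
\frac{f'}f=\frac{\rho'/2+iJ}{\rho}=\frac12\,\frac{\wp'(s)-\wp'(z)}{\wp(s)-\wp(z)}=\zeta(s+z)-\zeta(s)-\zeta(z).
$$
By analyticity, $f$ is a constant multiple of $e^{-\zeta(z)s}\sigma_W(s+z)/\sigma_W(s)$ on all of $\R$. Its multiplier over a period is therefore $e^{2\eta z-2\pi\zeta(z)}$. The mean of $\rho$ is $\wp(z)+\eta/\pi$.

Now $\sigma_W(z)=C(\tau)e^{\eta z^2/2\pi}\theta_1(z/2)$, with nome $e^{-\tau}$, and $\theta_1(z/2)=\theta_2(iy/2)=e^F$. Differentiating the logarithm twice, with $d/dz=-i\p_y$, we get
$$
\zeta(z)=\frac{\eta z}\pi-iF_y,\qquad \wp(z)+\frac\eta\pi=F_{yy}.
$$
This proves \eqref{gauss}.

Finally, give $k\in\Z+\frac12$ the probability $e^{yk-\tau k^2-F}$. Then $F_y$ is the mean of $k$ and $F_{yy}$ is its variance. The mean of $k^2$ is $-F_\tau=F_{yy}+F_y^2$, and it exceeds $\frac14$. The Hessian of $F$ is the covariance matrix of $(k,-k^2)$. It is positive definite, because $1,k,k^2$ are linearly independent on $\Z+\frac12$. So $\nabla F=(F_y,-F_{yy}-F_y^2)$ has invertible differential and is injective on the convex set $\R\times(0,\infty)$. The same then holds for $(F_y,F_{yy})$.
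\end{proof}

\subsection{Spectral information about $A$}
We first prove the variational characterization, and then deduce the positivity of $A$.

\begin{proof}[Proof of Proposition \ref{prop:ex}]
Since $H^1_a$ depends only on $a$ modulo $1$, we may assume $|a|\le\frac12$. Replacing $y$ by $y+2\tau$ leaves $f_{y,\tau}$ unchanged and increases $F_y$ by $1$. So every fundamental profile is, up to symmetries, $f_{y,\tau}$ with $(F_y,F_{yy})=(a,m)$. Lemma \ref{lem:par} gives uniqueness and $m>m_*$.

Now let $m>m_*$. A minimizer $f$ exists, by the inequality $\|w\|_{L^4}^4\le C\|w\|^3\|w\|_{H^1}$ and the compactness of $H^1_a\subset L^4$. It solves \eqref{ode} for some $\sigma$, and
\begin{equation}\label{pos}
\dpr{AU}U\ge0\quad\text{for all }U\in H^1_a\text{ with }\dpr Uf=0 .
\end{equation}
By the Cauchy--Schwarz inequality for this form, equality in \eqref{pos} implies $AU\in\R f$. It remains to show that $f$ is fundamental.

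If $\rho$ is constant, then $f=\sqrt m\,e^{ibx}$ up to a phase, with $b\in a+\Z$. Minimality gives $|b|=|a|$. The function $U=f(\cos x-2ib\sin x)$ is orthogonal to $f$, and $\dpr{AU}U=\pi m(1-4b^2-4m)<0$. This contradicts \eqref{pos}.

Suppose that $\rho$ has least period $2\pi/N$ with $N\ge2$, and a maximum at $0$. The function $f'-i(J/\rho_3)f\in\cn$ vanishes at $0$ and at $2\pi/N$. Let $U\in H^1_a$ agree with it on $[0,2\pi/N]$ and vanish on $[2\pi/N,2\pi]$. Then $\dpr Uf=\frac12\int_0^{2\pi/N}\rho'=0$, and integration by parts gives $\dpr{AU}U=0$. Hence $AU\in\R f$. As $U$ vanishes on an interval, $AU=0$, and so $U\equiv0$. This is impossible, because $f\cdot U=\rho'/2$ on $[0,2\pi/N]$.
\end{proof}

\begin{proposition}\label{prop:pos}
Every fundamental profile with $\epsilon=1$ satisfies \eqref{pos}, with equality only for $U\in\cn$.
\end{proposition}
\begin{proof}
The profile is a minimizer, so \eqref{pos} holds. We may take $f=f_{y,\tau}$ with $F_y=a$. In case of equality, $U$ belongs to the space $\mathcal S$ of solutions of $AU\in\R f$ on the line, with no boundary condition imposed. This space has real dimension five. It contains all functions
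$$
U=k_1if+k_2f'+k_3(f+xf')+\dot f,\qquad k_j\in\R,
$$
where a dot denotes the derivative in a direction $(\dot y,\dot\tau)$. Indeed, $A(f+xf')=-2\sigma f$ and $A\dot f=-\dot\sigma f$. By \eqref{gauss}, such a function satisfies
$$
e^{-2\pi ia}U(x+2\pi)-U(x)=2\pi\big(k_3f'+\dot F_y\,if\big).
$$
Since $\rho$ is not constant, $f'$ and $if$ are independent over $\R$. So $U\in H^1_a$ forces $k_3=\dot F_y=0$, and then $\dpr Uf=\pi\dot F_{yy}$. If also $\dpr Uf=0$, Lemma \ref{lem:par} gives $\dot y=\dot\tau=0$, so that $U\in\cn$. Applied to $U=0$, the same argument shows that the five parameters are independent. Hence these functions exhaust $\mathcal S$.
\end{proof}

\section{Stability analysis of the waves}\label{sec3}
\subsection{Positive speeds: proof of Theorem \ref{th1}}
Here $\mu>0$ and $C_1'(U,W)=2\dpr Uf$. By Proposition \ref{prop:pos}, Lemma \ref{lem:st} applies and gives \eqref{lip}. Spectral stability follows from Lemma \ref{lem:in}. Prescribing $\mathcal M$ and $\int v$ amounts to $\int|w|^2=2\pi m$ and $\int W=0$. The last assertion therefore follows from \eqref{sq} and Proposition \ref{prop:ex}. \qed

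\subsection{Negative speeds: proof of Theorem \ref{th2}}
Now $\epsilon=1$ and $\mu<0$. By Lemma \ref{lem:in}, only the spectral assertions need a proof.

\subsubsection{Large mass}
Fix $c$ and $\mu$, normalize $f(0)=\sqrt{\rho_3}$, and let $m\to\infty$. By \eqref{cub},
$$
\rho=\rho_3-\alpha^2\ka^2\Sn^2(\alpha x,\ka),\qquad\alpha^2=\rho_3-\rho_1,\qquad\alpha^2\ka^2=\rho_3-\rho_2,\qquad K=\pi\alpha .
$$
Since $m\le\rho_3\le\alpha^2$, we have $\alpha\to\infty$ and $\ka\to1$. Since $\rho_1\le0\le\rho_2$, it follows that $\alpha^{-2}(\rho_1,\rho_2,\rho_3)\to(0,0,1)$.

Apply \eqref{scale} and drop the tildes. The period cell becomes $[-K,K]$, and the speed becomes $c/\alpha\to0$. Also $\sigma\to1$, $f(0)\to1$ and $f'(0)\to0$. Thus $f\to\sech$ locally uniformly. As $|f|$ is even and decreasing on $[0,K]$, the convergence is uniform on $[-K,K]$. The derivative $f'$ stays bounded, because $h$ is constant in $x$.

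Let $\la$ range over a compact subset of $\{\Re\la>0\}$. The operator
$$R(\la)=(-\p_x^2+\sigma+\la\cj)^{-1},$$
with the quasi-periodic boundary conditions, is uniformly bounded from $L^2$ to $H^2$, by Fourier series. Substituting $U=R(\la)Y$ turns \eqref{ev} into $Y=\mathcal K(\la)Y$, where
$$
\mathcal K(\la)=\big[2\rho+(4-2\mu)ff^T\big]R(\la)-2\mu f(S_\la-1)f^TR(\la),\qquad f^TU=f\cdot U .
$$
This operator is compact, and we extend it by zero to $L^2(\R)$. Its last term tends to $0$ in norm, because $\|(S_\la-1)g\|\le\frac{|c|}{\alpha\Re\la}\|g'\|$.

On the two eigenspaces of $\cj$, the kernel of $R(\la)$ is
$$\sum_{n\in\Z}\frac{\chi^n}{2\nu}e^{-\nu|x-x'+2nK|},\qquad |\chi|=1,\quad \nu=\sqrt{\sigma\pm i\la},\quad \Re\nu>0.$$
For $x$ in a bounded interval, it converges in $L^2(dx\,dx')$ to the kernel of the operator $R_\infty(\la)=(-\p_x^2+1+\la\cj)^{-1}$ on the line. Outside a large interval, $f$ is uniformly small. Hence, in norm and uniformly in $\la$,
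$$
\mathcal K(\la)\to\mathcal K_\infty(\la)=\diag(6-2\mu,\,2)\,\sech^2(x)\,R_\infty(\la).
$$

The operator $I-\mathcal K_\infty(\la)$ has a kernel exactly when the system
$$
L_1P+\la Q=0,\qquad L_2Q=\la P
$$
has a non-zero solution in $H^2(\R)$, where
$$L_1=-\p_x^2+1-(6-2\mu)\sech^2,\qquad L_2=-\p_x^2+1-2\sech^2 .$$
We restrict to odd functions, on which $1\le L_2\le1-\p_x^2$. For $\la\geq0$, the self-adjoint operator $L_1+\la^2L_2^{-1}$ has essential spectrum in $[1,\infty)$. The bottom of its spectrum is continuous in $\la$. It is negative at $\la=0$, since
$$
\dpr{L_1\sech'}{\sech'}=2\mu\int\sech^2(\sech')^2<0 .
$$
It is positive for large $\la$, since $1-\p_x^2+\la^2(1-\p_x^2)^{-1}\ge2\la$. So zero is an eigenvalue for some $\la_0>0$, and $I-\mathcal K_\infty(\la_0)$ has a kernel.

For large real $\la$, $I-\mathcal K_\infty(\la)$ is invertible, because $\|R_\infty(\la)\|\le1/\la$. By the analytic Fredholm theorem, it is invertible on a small circle around $\la_0$. Lemma \ref{lem:hur} now gives an eigenvalue near $\la_0$ for all large $m$. This proves (i).

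\subsubsection{The limit $\beta\uparrow1/c$}
Here $2\mu=-\delta^{-2}$ with $\delta\downarrow0$. Put $\la=z/\delta$ and $U=\rho^{-1}gf-\delta^{-1}q\,\cj f$, where $g$ and $q$ are scalar periodic functions. Then \eqref{ev} is equivalent to
\begin{equation}\label{hyd}
zg+2\delta J(g/\rho)'=-(\rho q')',\qquad zq+2\delta Jq'/\rho=Gg,
\end{equation}
where
$$
Gg=Sg+\delta^2(g'/\rho)'+\delta^2\big(4-\rho^{-1}(\log\rho)''\big)g,\qquad S=z(z-c\delta\p_x)^{-1}.
$$
Let $z_0>0$ be such that $z_0^2$ is an eigenvalue of $-\p_x\rho\,\p_x$, and let $z$ lie in a small closed disc centered at $z_0$. We claim that, for small $\delta$ and uniformly in $z$,
\begin{equation}\label{Gest}
\|g\|+\delta\|g'\|\le C\|Gg\| .
\end{equation}
Pairing $Gg$ with $g$, and then solving for $g''$, gives
$$\delta\|g'\|+\delta^2\|g''\|\le C(\|g\|+\|Gg\|).$$
So if the claim fails, there is a sequence with $\delta\to0$, $\|g\|=1$ and $Gg\to0$, along which $\delta g'$ and $\delta^2g''$ are bounded in $L^2$. Take the real part of $\dpr{Gg}{\delta g'}$. The second order term contributes $\frac12\delta^3\int(1/\rho)'|g'|^2=O(\delta)$, and the zero order term is $O(\delta^2)$. Therefore
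$$
\sum_{k\in\Z}\frac{c\,(\delta k)^2\,\Re z}{|z-ic\delta k|^2}\,|\hat g(k)|^2\to0 .
$$
The sum $\sum(\delta k)^2(1+(\delta k)^2)|\hat g(k)|^2$ is bounded, so Cauchy--Schwarz gives $\delta\|g'\|\to0$. Then $Sg-g\to0$ and $\dpr{Gg}g\to1$. This contradiction proves \eqref{Gest}.

The operator $G:H^2\to L^2$ has index zero, so it is invertible. The second equation in \eqref{hyd} gives $g=zq+r$, where
$$
r=G^{-1}\big(z(1-G)q+2\delta Jq'/\rho\big),\qquad\|r\|+\delta\|r'\|\le C\delta\|q\|_{H^2}.
$$
The first equation becomes $(-\p_x\rho\,\p_x-z^2+O(\delta))q=0$. The error is analytic in $z$ and is measured in the norm of operators $H^2\to L^2$. By Lemma \ref{lem:hur}, there is a non-zero solution for some $z$ in the disc. This proves (ii).

\subsubsection{The limit $\beta\to-\infty$}
Now $\mu\uparrow0$ and $f=\alpha\Dn(\alpha x,\ka)$. We first show that, for all but countably many $\ka$,
\begin{equation}\label{nonres}
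\sup_{n\in\Z\setminus\{0\}}\|(A+in\cj)^{-1}\|_{H^1\to H^1}<\infty .
\end{equation}
The coefficients of $A$ are analytic in $\ka\in[0,1)$. At $\ka=0$ we have $A=\diag(-\p_x^2-1,-\p_x^2)$ and $\sigma-4m=-\frac12$. There $A+in\cj$ is invertible, since $k^2(k^2-1)\ne n^2$ for integers $k$ and $n\ne0$. By analyticity and the analytic Fredholm theorem, for $\ka$ outside a countable set all these operators are invertible and $\sigma-4m\notin\Z$.

For such $\ka$ write $A=A_0+B$, where
$$A_0=-\p_x^2+\sigma-4m,\qquad B=-4(\rho-m)-2\rho\diag(1,-1).$$
On the eigenspaces of $\cj$, the operator $R_n=(A_0+in\cj)^{-1}$ has the symbols $(k^2+\sigma-4m\mp n)^{-1}$. So it is bounded uniformly in $n$, and $R_n=\Pi_nR_n\Pi_n+O(|n|^{-1/2})$. Here $\Pi_n$ projects onto the modes $e^{\pm ik_nx}$ in one eigenspace of $\cj$, and $k_n$ is the integer nearest to $|n|^{1/2}$. The matrix $\diag(1,-1)$ exchanges the two eigenspaces, and $\rho-m$ is smooth with mean zero. Hence $\Pi_nB\Pi_n\to0$, and $(BR_n)^2\to0$ in norm on $H^1$. Since $(A+in\cj)^{-1}=R_n(I+BR_n)^{-1}$, this proves \eqref{nonres}.

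By \eqref{nonres}, there is $r\in(0,\frac14)$ such that $(A+\la\cj)^{-1}$ is uniformly bounded on $H^1$ over the discs $|\la-icn|\le r$, $n\ne0$. Let $(U,W)$ solve \eqref{ev} with $\Re\la>0$. By \eqref{ids},
\begin{equation}\label{bal}
\|W\|^2=2|\mu|\dpr{AU}U .
\end{equation}
We show that $(U,W)=0$ if $|\mu|$ is small. The constants below do not depend on $\la$ or $\mu$.

Suppose that $|\la-icn|\le r$ for some $n\ne0$. Split $W=W_1+W_2$, where $W_1$ contains the modes $|k|\le|n|/2$. The symbol of $S_\la$ is bounded on these modes, so $\|W_1\|_{H^1}\le C|\mu|\|U\|_{H^1}$. The function $Y=(1-\p_x^2)^{-1}(W_2f)$ satisfies $\|Y\|_{H^1}\le C\|W_2\|_{H^{-1}}\le C\|W\|/|n|$, and
$$
(A+\la\cj)(U+Y)=-W_1f+(A+\p_x^2-1+\la\cj)Y .
$$
Together with \eqref{bal}, this gives
$$\|U\|_{H^1}\le C|\mu|\|U\|_{H^1}+C\|W\|\le C|\mu|^{1/2}\|U\|_{H^1}.$$
So $U=0$ and $W=0$.

Suppose that $\la$ lies in none of the discs. Since $f\cdot U$ has mean zero, \eqref{ids} gives
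$$\|W\|\le C|\mu|\min(1,|\la|)\|U\|_{H^1}.$$
Write $U=U_1+U_2$ with $U_1\perp\cn$ and $U_2\in\cn$. Then $U_1\perp f$. Proposition \ref{prop:pos} and the compactness argument of Lemma \ref{lem:st} give $\|U_1\|_{H^1}^2\le C\dpr{AU}U$. Projecting $\la U=\cj(AU_1+Wf)$ onto $\cn$ gives $|\la|\|U_2\|_{H^1}\le C(\|U_1\|+\|W\|)$. By \eqref{bal},
$$\|W\|\le C|\mu|(\|U_1\|_{H^1}+\|W\|)\le C|\mu|^{1/2}\|W\|.$$
So $W=0$, and then $U_1=U_2=0$. This proves (iii). \qed

\subsection{Snoidal waves: proof of Theorem \ref{th3}}
For any profile, the functions
$$b_1=f,\qquad b_2=\cj f'-\frac\mu c(\rho-m)f$$
are orthogonal to $\cn$. If $\ker A=\cn$, we can therefore define
$$
D=\begin{pmatrix}\dpr{A^{-1}b_1}{b_1}&\dpr{A^{-1}b_1}{b_2}\\[1mm]
\dpr{A^{-1}b_1}{b_2}&\dpr{A^{-1}b_2}{b_2}+\frac{\mu}{2c^2}\|\rho-m\|^2\end{pmatrix}.
$$
The following criterion holds for any period, with $m$ the mean of $\rho$. We prove it in Section \ref{sec:D}.

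\begin{proposition}\label{prop:D}
Suppose that $\rho$ is not constant, that $\ker A=\cn$, and that $A$ has Morse index one. If $\det D>0$, then \eqref{ev} has a positive eigenvalue. If $\det D<0$ and $c>0$, then the hypothesis of Lemma \ref{lem:st} holds.
\end{proposition}

After the rescaling \eqref{scale}, the profile is $f=\ka\Sn x$, the period is $2K$, and the speed is $s=\pi c/K$. We have $A=\diag(L_+,L_-)$ on $2K$-antiperiodic functions, where
$$
L_+=-\p_x^2-1-\ka^2+6f^2,\qquad L_-=-\p_x^2-1-\ka^2+2f^2 .
$$
We use the following classical facts about these Lam\'e operators; see \cite[Chapter 7]{MW} and \cite[Section 2.2]{HSS}.
\begin{itemize}
\item On $2K$-antiperiodic functions, the two lowest eigenvalues are $0,3\ka^2$ for $L_+$ and $-\ka^2,0$ for $L_-$. All four are simple.
\item On $2K$-periodic functions, both operators are invertible and have Morse index one. The second eigenvalue of $L_+$ is $3$. The positive eigenvalues of $L_-$ are double.
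\end{itemize}
In particular, Proposition \ref{prop:D} applies.

\subsubsection{Computation of $\det D$}
The integrals of $f^2$ and $f^4$ over $[-K,K]$ are $I_2$ and $I_4$. Consider the family $\alpha\ka\Sn(\alpha x,\ka)$ with $\alpha=K(\ka)/\ell$ and $\ell$ fixed. It has $\sigma=-(1+\ka^2)K^2/\ell^2$, and its squared norm on $[-\ell,\ell]$ is $2K(K-E)/\ell$. Differentiating \eqref{ode} in $\ka$, and then setting $\ell=K$, we obtain
$$
\dpr{L_+^{-1}f}f=K\,\frac{\p_\ka[K(K-E)]}{\p_\ka[(1+\ka^2)K^2]}=d_1 .
$$
Here we used $\p_\ka K=\frac{E-(1-\ka^2)K}{\ka(1-\ka^2)}$ and $\p_\ka(K-E)=\frac{\ka E}{1-\ka^2}$.

Next, the even function $g=\Sn x\int_0^xf^2-\Cn x\Dn x$ satisfies $g'\Sn-g\Sn'=1$ and $g(K)=K-E$. Hence $L_-g=0$ and $\int_{-K}^Kg\Sn'=-E$. The function
$$Q=-\frac12xf+\frac{\ka K}{2(K-E)}\,g$$
solves $L_-Q=f'$. It is even and vanishes at $\pm K$, so it satisfies the antiperiodic boundary conditions. Therefore
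$$
\dpr{L_-^{-1}f'}{f'}=\frac{K-E}2-\frac{\ka^2K}2-\frac{\ka^2KE}{2(K-E)}=d_2 .
$$

Adding a multiple of $b_1$ to $b_2$ does not change $\det D$, so we may replace $b_2$ by $(-\frac\mu sf^3,-f')$. Since $L_+f=4f^3$,
$$
\det D=d_1\Big[d_2+\frac{\mu^2I_4}{4s^2}+\frac{\mu}{2s^2}\Big(I_4-\frac{I_2^2}{2K}\Big)\Big]-\frac{\mu^2I_2^2}{16s^2}=\frac{\Delta(\mu)}{16s^2}.
$$
We have $d_1>0$ because $L_+\ge0$, and $d_2<0$ because $0<K-E<\ka^2K$. As $f$ is not an eigenfunction of $L_+$, Cauchy--Schwarz gives
$$I_2^2<\dpr{L_+^{-1}f}f\dpr{L_+f}f=4d_1I_4.$$
Thus $\Delta$ has a positive leading coefficient and a negative constant term, hence one root of each sign. Since $\mu=2/(c\beta-1)$, the determinant is positive for $1/c<\beta<\beta_*$ and negative for $\beta>\beta_*$. Parts (i) and (ii) follow from Proposition \ref{prop:D} and Lemmas \ref{lem:st} and \ref{lem:in}.

\subsubsection{The doubled period}
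On $4K$-periodic functions, \eqref{ev} is invariant under the involution $(U,W)\mapsto(-U,W)(\cdot+2K)$. Its fixed space is covered by (ii). So let $U$ be $2K$-periodic and $W$ be $2K$-antiperiodic, and put $\Omega=1-\ka^2$.

The function $p=L_-1=2f^2-1-\ka^2$ satisfies $L_+p=\Omega^2$ and $\int_{-K}^Kp=2\Omega K-4E<0$. Hence the plane $\mathcal Y=\operatorname{span}\{(p,0),(0,1)\}$ is invariant under $\cj A$, with eigenvalues $\pm i\Omega$, and $A$ is negative definite on it. Since $A$ is invertible with Morse index two, it is positive definite on the $A$-orthogonal complement of $\mathcal Y$. This complement is also invariant.

The eigenspaces for $\pm i\Omega$ are one-dimensional. To see this, let $\nu$ be the least positive periodic eigenvalue of $L_-$. Being double, it has an odd eigenfunction $Q$. The Darboux transform $Q'-Q\Sn'/\Sn$ is non-zero and vanishes at $0$ and $2K$. It is an eigenfunction of $-\p_x^2+2\Sn^{-2}-1-\ka^2$ on $(0,2K)$, with eigenvalue $\nu$. Thus $\nu\ge\Omega$, and
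$$L_+-\Omega^2L_-^{-1}\ge L_+-\Omega.$$
The second eigenvalue of the right side is $3-\Omega>0$, so the kernel of the left side has dimension at most one. An eigenvector $(P,Q)$ for $\pm i\Omega$ is determined by $P$, which lies in this kernel. This proves the claim.

It follows that every eigenvector $U_0$ of $\cj A$ with $\dpr{AU_0}{U_0}\le0$ belongs to $\mathcal Y$. In particular it has eigenvalue $\pm i\Omega$ and satisfies $\dpr{AU_0}{U_0}<0$.

Suppose now that for some $\mu_j\downarrow0$ there are solutions $(\la_j,U_j,W_j)$ of \eqref{ev} with $\Re\la_j>0$ and $\|U_j\|=1$. By \eqref{ids},
$$\dpr{AU_j}{U_j}=-\|W_j\|^2/(2\mu_j).$$
So $U_j$ is bounded in $H^1$ and $W_j\to0$. Pairing the first equation of \eqref{ev} with $\cj U_j$ bounds $\la_j$, and the equation then bounds $U_j$ in $H^2$. Along a subsequence, $U_j$ converges in $H^1$ to an eigenvector $U_0$ as above, and $\la_j\to\pm i\Omega$.

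On antiperiodic functions, the eigenvalues of $s\p_x$ have modulus at least $\pi^2c/(2K^2)\ge2\Omega$, because $K\le\pi/(2\sqrt\Omega)$. Hence $S_{\la_j}$ is uniformly bounded and $\|W_j\|=O(\mu_j)$. This gives $\dpr{AU_0}{U_0}=0$, a contradiction. Part (iii) follows. \qed

\subsection{Proof of Proposition \ref{prop:D}}\label{sec:D}
Let first $c>0$ and $\det D<0$. The operator of the form $H$ is $\mathcal H=\diag(A,\frac1{2\mu})$. It has Morse index one and kernel $\cn\times\{0\}$. Put $B_1=(b_1,0)$ and $B_2=(b_2,\frac{\rho-m}{2c})$. Then $D_{jk}=\dpr{\mathcal H^{-1}B_j}{B_k}$. Moreover $C_1'=2\dpr{B_1}\cdot$, and $C_3'=-4c\mu\dpr{B_2}\cdot$ on $\ker C_1'\cap\ker C_2'$.

Since $\det D<0$, some $Z_0=\mathcal H^{-1}(k_1B_1+k_2B_2)$ has $H(Z_0)<0$. The space $\bigcap_j\ker C_j'$ lies in the $H$-orthogonal complement of $Z_0$. On this complement $H\ge0$, because the Morse index is one. A null vector of $H$ there is $H$-orthogonal to the complement and to $Z_0$, so it lies in $\ker\mathcal H$. This is the hypothesis of Lemma \ref{lem:st}.

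Now let $\det D>0$, with $c$ of either sign. We use a parity argument, similar in spirit to \cite{PW}. Let $\Pi$ be the projection onto functions of mean zero, and put
$$
\ct(\la)=A+\la\cj+2\mu fS_\la\Pi f^T,\qquad\la\ge0 .
$$
These are real operators with compact resolvent. The difference $\ct(\la)-A$ is bounded and analytic in $\la$, also at $\la=0$. If $\ct(\la)U=0$ with $\la>0$ and $U\ne0$, pairing with $\cj f$ gives $\dpr Uf=0$. Then $\Pi$ can be dropped, and $\la$ is an eigenvalue of \eqref{ev}.

Suppose that this never happens. Let $N(\la)$ be the number of negative real eigenvalues of $\ct(\la)$, counted with algebraic multiplicity. These eigenvalues are bounded locally uniformly in $\la$, and non-real eigenvalues come in conjugate pairs. So the parity of $N(\la)$ is constant on $(0,\infty)$.

For real $U$ we have $\dpr U{\cj U}=0$. Since $\|S_\la\Pi\|\le1$, we also have $\dpr{\ct(\la)U}{\cj U}\ge(\la-C)\|U\|^2$. Hence $N(\la)=0$ for large $\la$.

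For small $\la$, we have $\ct(\la)=A+\la T_1+\la^2T_2+O(\la^3)$, where
$$
T_1=\cj-\frac{2\mu}cf\p_x^{-1}\Pi f^T=-T_1^*,\qquad T_2=-\frac{2\mu}{c^2}f\p_x^{-2}\Pi f^T .
$$
The basis $\phi_1=-\cj f$, $\phi_2=f'$ of $\cn$ satisfies $T_1\phi_j=b_j\perp\cn$, and
$$
\dpr{(T_2-T_1A^{-1}T_1)\phi_j}{\phi_k}=D_{jk}.
$$
By second order perturbation theory for a semisimple eigenvalue \cite[II.2.3, VII.1.3]{Ka}, the product of the two eigenvalues of $\ct(\la)$ near zero is
$$
\la^4\,\frac{\det D}{\det(\dpr{\phi_j}{\phi_k})}+o(\la^4)>0 .
$$
They therefore contribute $0$ or $2$ to $N(\la)$. The simple negative eigenvalue of $A$ contributes $1$, and the rest of the spectrum stays in the right half-plane. So $N(\la)$ is odd for small $\la$, a contradiction. \qed

\end{document}
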